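\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sn}{\mathbf{s}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On transitive actions of ind-groups]{On transitive actions of ind-groups on ind-varieties of generalized flags}
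\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a locally reductive ind-group with simple Lie algebra. We determine all ind-varieties of generalized flags, and all finite or countable direct products of them, on which $\bG$ acts transitively. We do not assume that $\bG$ is diagonal, and we impose no condition on stabilizers. For the ind-group $\GL(\sn)$ of a supernatural number $\sn$, the answer is a convergence condition in the $\sn$-adic integers. We also determine which ind-varieties of generalized flags have the form $\GL(\sn)/\bP$ with $\bP$ parabolic. This corrects a criterion of Fresse and Penkov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ind-group $\GL(\infty)$ comes with a well-understood family of homogeneous spaces, the ind-varieties of generalized flags \cite{DP}. Such an ind-variety $\bX(A,m)$ is determined by a totally ordered set $A$, which indexes the successive quotients, or \emph{blocks}, of a flag, and by the dimensions $m_a\in\{1,2,\ldots,\infty\}$ of the blocks. One may ask which other groups act transitively on it. For finite-dimensional flag varieties of type A, a theorem of Onishchik \cite{O} leaves essentially one other example, the symplectic group acting on a projective space. In infinite dimension there is more room, because $\bX(A,m)$ has many automorphisms that do not come from $\GL(\infty)$; see \cite{IP}.

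The closest earlier work is that of Fresse and Penkov \cite{FP}. They consider the direct limit $\GL(\sn)$ of the groups $\GL(s)$ under the maps $x\mapsto\mathrm{diag}(x,\ldots,x)$, where $s$ runs over the finite divisors of an infinite supernatural number $\sn$. They show that $\bX(A,m)$ is a quotient of $\GL(\sn)$ by a parabolic subgroup if only finitely many blocks are finite dimensional. For arbitrary $(A,m)$, their Theorem 6.3 states that this happens exactly under a condition called $\sn$-admissibility. They also give a sufficient condition for a quotient $\GL(\sn)/\bP$ to be a direct product of ind-varieties of generalized flags.

We solve the homogeneity problem for every locally reductive ind-group $\bG$ with simple infinite-dimensional Lie algebra, for arbitrary stabilizers, and for arbitrary direct products (Theorem \ref{T-main}). For a single factor the answer is as follows. Among the three finitary Lie algebras, $\fsl(\infty)$ gives every $\bX(A,m)$, $\mathfrak{sp}(\infty)$ gives only the projective ind-space, and $\mathfrak{so}(\infty)$ gives none. A pure diagonal ind-group carries a supernatural number $\sn$. It acts transitively if and only if the finite $m_a$ tend to $\infty$ in $\mathbb{R}$ and to $0$ in $\Z_\sn=\varprojlim_{s\mid\sn}\Z/s\Z$ and, when no block is infinite, $\sum_am_a=0$ in $\Z_\sn$. Every other $\bG$, in particular every non-diagonal one, acts transitively if and only if $\sup_am_a=\infty$.

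We then return to the question of \cite{FP} and determine when $\bX(A,m)$ is isomorphic to $\GL(\sn)/\bP$ with $\bP$ parabolic in their sense (Theorem \ref{T-par}). The answer depends on the order of the blocks. It shows that $\sn$-admissibility, as formulated in the arXiv version of \cite{FP}, is neither necessary nor sufficient (Example \ref{E-counter}). Our proofs do not use their Theorem 6.3.

Several ideas come from earlier work. Standard extensions and linear embeddings of grassmannians were studied by Penkov and Tikhomirov \cite{PT1,PT2}. Placing surplus copies of a natural module in large blocks is the idea of \cite[Theorem 6.1]{FP}, and the words of Section \ref{S-par} are a variant of the E-graphs of that paper. Our classes of ind-groups follow Baranov and Zhilinskii \cite{BZ}. For locally simple Lie algebras, the unboundedness of branching in the non-diagonal case goes back to Zhilinskii; see \cite[Section 6]{PP}.

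Here is the plan. Section \ref{S-groups} contains the branching results that we need, and Section \ref{S-flags} reviews flag varieties. In Section \ref{S-actions} we show that every action of a locally semisimple ind-group on $\bX(A,m)$ is a direct limit of linear actions. The two classification theorems are proved in Sections \ref{S-main} and \ref{S-par}.

\section{Ind-groups with simple Lie algebra}\label{S-groups}

The ground field is $\C$. Actions are morphisms of ind-varieties. Modules over finite-dimensional Lie algebras are finite dimensional, and their simple constituents are counted with multiplicity.

\subsection{Three classes of ind-groups}

Let $\bG$ be an increasing union of connected reductive algebraic groups, and assume that its Lie algebra $\fg$ is simple and infinite dimensional. Since $\fg=[\fg,\fg]$, the derived groups also exhaust $\bG$. Let $\fs\ne0$ be a finite-dimensional semisimple subalgebra of $\fg$. In a sufficiently large term of the exhaustion, the ideal generated by any one simple ideal of $\fs$ contains $\fs$ and any prescribed finite-dimensional subspace of $\fg$. These ideals therefore coincide, and $\fs$ projects injectively to each simple summand of their common value. By iteration we obtain an exhaustion $\bG=\bigcup_{n\ge1}G_n$ by connected semisimple groups, with Lie algebras $\fg_n$, such that
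\begin{itemize}
\item $\fg_n$ projects injectively to every simple ideal of $\fg_{n+1}$;
\item every simple ideal of $\fg_n$ has rank at least $9$, and hence is classical.
\end{itemize}
We fix any such exhaustion. The minimal dimension of a nontrivial $\fg_n$-module tends to infinity with $n$. A \emph{natural} $\fg_n$-module is the defining module of a simple ideal, or its dual, with the other simple ideals acting by zero.

\begin{definition}
The ind-group $\bG$ is \emph{diagonal} if, for all large $n$, every $\fg_n$-constituent of every natural $\fg_{n+1}$-module is natural or trivial. A diagonal $\bG$ is \emph{pure} if, for all large $n$, no trivial constituent occurs. It is \emph{finitary} if, for all large $n$, each natural $\fg_{n+1}$-module has exactly one nontrivial $\fg_n$-constituent.\hfill$\blacksquare$
\end{definition}

When one of these properties holds, we discard finitely many terms so that it holds for all $n$. In the finitary case the $\fg_n$ are simple. If $\fg_{n+1}$ is orthogonal or symplectic, then so is $\fg_n$, because the form is nondegenerate on the unique nontrivial constituent. So the type stabilizes, and $\fg$ is $\fsl(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$.

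If $\bG$ is pure, let $\Sigma_n$ be the additive monoid generated by the dimensions of the natural $\fg_n$-modules. Otherwise put $\Sigma_n=\Z_{\ge0}$. Let $s_n=\gcd\Sigma_n$. Then $\Sigma_n$ contains all large multiples of $s_n$, and $s_n$ divides $s_{n+1}$. The \emph{supernatural number} $\sn$ of a pure $\bG$ is the least common multiple of the $s_n$; it may be finite. For example, $\SL(\sn)$ and $\PGL(\sn)$ are pure with supernatural number $\sn$.

Let $h$ be the semisimple element of a principal $\fsl_2$-triple in $\fg_1$. Write $\mu(M)$ for the largest eigenvalue of $h$ on a module $M$. The smallest eigenvalue is then $-\mu(M)$.

\begin{lemma}\label{L-mu}
{\rm (a)} Let $V$ be the defining module of a simple ideal of $\fg_n$, and let $L$ be a simple $\fg_n$-module on which this ideal acts nontrivially. Then $\mu(L)\ge\mu(V)\ge9$, and $\mu(L)=\mu(V)$ only if $L$ is natural.

{\rm (b)} If $\bG$ is not diagonal, the minimum of $\mu$ on natural $\fg_n$-modules tends to infinity. If $\bG$ is diagonal, $\mu$ takes a single value $\mu_0$ on all natural $\fg_n$-modules with $n\ge2$.
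\end{lemma}

\begin{proof}
(a) The bound $\mu(V)\ge9$ holds for $n=1$, and for $n>1$ it follows from (a) for $n-1$. Choose the positive roots so that $h$ is dominant. Then $\mu(L)$ is additive in the highest weight of $L$. It thus suffices to show that $\mu(L)>\mu(V)$ for the fundamental modules $L\not\cong V,V^*$ of the given ideal.

Let $c_1\ge c_2\ge\cdots$ be the eigenvalues of $h$ on $V$. They are symmetric about $0$, and $c_2\ge c_1-2$, $c_3\ge c_1-4$. If $L$ is not a spin module, then $\mu(L)=c_1+\dots+c_j$ for some $2\le j\le\dim V-2$, so $\mu(L)\ge c_1+c_2>c_1$. For a spin module in rank $r$ we have
\[\mu(L)=\tfrac12(c_1+\dots+c_{r-1}\pm c_r)\ge\tfrac12(c_1+c_2+c_3)\ge\tfrac12(3c_1-6)>c_1.\]

(b) Let $\mu_n^-$ and $\mu_n^+$ be the extreme values of $\mu$ on natural $\fg_n$-modules. Natural $\fg_{n+1}$-modules are faithful over $\fg_n$, so $\mu^-_{n+1}\ge\mu_n^+$ by (a). If one of them has a constituent which is neither natural nor trivial, then $\mu^-_{n+2}\ge\mu^+_{n+1}>\mu_n^-$. If none has, then $\mu^+_{n+1}\le\mu^+_n$. Both assertions follow.
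\end{proof}

\begin{lemma}\label{L-mult}
Let $\bG$ be diagonal and not finitary, and fix $n$ and $k$. For all large $N$, every natural $\fg_N$-module has, for each natural $\fg_n$-module $V$, at least $k$ constituents isomorphic to $V$ or $V^*$. If $\bG$ is not pure, it also has a trivial $\fg_n$-constituent.
\end{lemma}

\begin{proof}
Every natural $\fg_{N+1}$-module contains every natural $\fg_N$-module or its dual. This gives the last assertion. It also shows that the minimum $c(N)$ of the numbers of constituents in question is positive and nondecreasing for $N>n$. Whenever some natural $\fg_{N+1}$-module has two nontrivial $\fg_N$-constituents, we get $c(N+2)\ge2c(N)$. This happens infinitely often.
\end{proof}

\subsection{The non-diagonal case}

\begin{lemma}\label{L-key}
Assume that $\bG$ is not diagonal. Put $\fs=\fg_n$, let $\fs_1$ be a simple ideal of $\fs$, and let $U\neq0$ be an $\fs_1$-module whose weights lie in the root lattice, viewed as an $\fs$-module. Then there are $N>n$ and an $\fs$-module $M\ne0$ such that some natural $\fg_N$-module contains $U\otimes M$.
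\end{lemma}

\begin{proof}
For a semisimple Lie algebra $\mathfrak b$, the Cartan product makes the sum $\bigoplus_\lambda L(\lambda)$ of all simple modules an integral domain on which $\mathfrak b$ acts by derivations. Hence, given a homomorphism $\mathfrak a\to\mathfrak b$ of semisimple Lie algebras, we may multiply $\mathfrak a$-highest weight vectors. Their weights add, and multiplication by a fixed one is injective.

For a simple ideal $\ft$, the \emph{$\ft$-level} of a dominant weight, or of a simple module, is the sum of the coefficients of the fundamental weights of $\ft$. We say that an $\fs$-module \emph{dominates} $U$ if there is a dominant weight $\nu$ such that, for every weight $\beta$ of $U$, the weight $\nu+\beta$ is dominant and occurs as a highest weight with multiplicity at least $\dim U_\beta$. Such a module contains $U\otimes L(\nu)$, because the multiplicity of $L(\nu+\beta)$ in this tensor product is at most $\dim U_\beta$. Multiplication of highest weight vectors shows the following, for any homomorphism $\fs\to\mathfrak b$:
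\begin{equation}\label{dom}
\text{if $L(\lambda)$ dominates $U$, so does $L(\lambda+\lambda')$ for every dominant $\lambda'$.}
\end{equation}

\emph{Step 1. For every simple ideal $\ft$ of any $\fg_N$, the $\fg_N$-constituents of the natural $\fg_{N'}$-modules, $N'>N$, have unbounded $\ft$-level.}
By Lemma \ref{L-mu}(b), infinitely many simple $\fg_{N+1}$-modules occur in these modules. Their highest weights are sums of arbitrarily many fundamental weights. Each fundamental $\fg_{N+1}$-module is faithful over $\fg_N$, so it contains a $\fg_N$-highest weight vector of positive $\ft$-level. Multiply these vectors.

\emph{Step 2. For every $r$, some natural $\fg_N$-module has at least $r$ $\fs$-constituents of positive $\fs_1$-level.}
Choose a simple ideal $\ft_0$ of some $\fg_{N_0}$, $N_0>n$, of rank greater than $\dim\fs$. Let $\omega$ be a fundamental weight of $\ft_0$, and let $f\in L(\omega)$ be an $\fs$-highest weight vector of positive $\fs_1$-level. By Weyl's formula, $\dim L(p\omega)$ is a polynomial in $p$ of degree at least the rank of $\ft_0$. The dimension of the $\fs$-module generated by $f^p$ has degree at most $\dim\fs$. So some $L(p\omega)$ contains an $\fs$-highest weight vector $g$ not proportional to $f^p$. The vectors $f^{pi}g^{r-i}\in L(rp\omega)$, $1\le i\le r$, are linearly independent, since binary forms split into linear factors. They have positive $\fs_1$-level. By a further multiplication, every simple $\fg_{N_0}$-module of sufficiently large $\ft_0$-level has $r$ constituents as required. Apply Step 1.

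\emph{Step 3. There is $k$ such that every tensor product of $k$ simple $\fs$-modules of positive $\fs_1$-level dominates $U$.}
Let $\omega$ be a fundamental weight of $\fs_1$, and put $L=L(\omega)$. The module $L^{\otimes\dim L}$ contains $L\otimes L^*$, and hence $\fs_1\oplus\C$. Every simple module of the adjoint group of $\fs_1$ occurs in some $\fs_1^{\otimes i}$ with $i\ge1$. Its multiplicity in $(\fs_1\oplus\C)^{\otimes p}$ therefore tends to infinity with $p$. Taking $\nu$ in the root lattice and far from the walls, we see that some power $L^{\otimes k_\omega}$ dominates $U$. Put $k=\sum_\omega k_\omega$. Given $k$ dominant weights of positive $\fs_1$-level, there is an $\omega$ which occurs in at least $k_\omega$ of them. Now apply \eqref{dom} to the diagonal map $\fs\to\fs^{\oplus k}$.

\emph{Step 4.}
Apply Step 2 with $r=2k$. We get the defining module $V$ of a simple ideal $\ft\subset\fg_N$. As an $\fs$-module, $V$ is a direct sum of submodules of length at most two, and the sum can be chosen orthogonal if $\ft$ is orthogonal or symplectic. Group these summands into $k$ submodules, each nontrivial over $\fs_1$. This factors $\fs\to\ft$ as the diagonal map followed by a homomorphism $\fs^{\oplus k}\to\ft$ which is injective on each copy of $\fs_1$.

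Take any $k$ fundamental weights of $\ft$, with repetitions allowed. In the $i$-th of the corresponding modules, choose an $\fs^{\oplus k}$-highest weight vector of positive level for the $i$-th copy of $\fs_1$. The product of these vectors generates a tensor product as in Step 3. By \eqref{dom}, every simple $\fg_N$-module of $\ft$-level at least $k$ dominates $U$. Step 1 completes the proof.
\end{proof}

\subsection{Intermediate subalgebras}

Call a $\fg_n$-module \emph{basic} if it is natural, when $\bG$ is diagonal, or of the form $V\otimes V^*$ with $V$ natural, when $\bG$ is not diagonal. The center of the simply connected cover of $G_n$ acts by scalars on any multiple of a basic module. Hence $G_n$ acts on the flag varieties of such a multiple.

\begin{proposition}\label{P-step}
Assume that $\bG$ is not finitary. Let $W$ be a basic $\fg_n$-module, and put $U=W^{\oplus k}$ and $\fk=\fg_n\ltimes\fsl(U)$. There are $N>n$, a basic $\fg_N$-module $W'$, and a homomorphism $\fk\to\fg_N$ extending the inclusion of $\fg_n$, such that
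\[W'\cong U\oplus D_1\oplus\dots\oplus D_r\oplus R\]
as $\fk$-modules, where the numbers $\dim D_j$ generate $\Sigma_n$.
\end{proposition}

\begin{proof}
We start with an observation. Suppose that a natural module $V$ of a simple ideal $\ft\subset\fg_N$ contains $T\oplus T$ for a $\fg_n$-module $T$. Then there is a $\fg_n$-decomposition $V=T\oplus T'\oplus R'$, with $T'=0$ or $T'\cong T^*$, such that $\ft$ contains $\fsl(T)$ acting naturally on $T,T'$ and by zero on $R'$.

In type A, take $T'=0$. In the other types it suffices to find an isotropic copy of $T$, since by complete reducibility it has an invariant isotropic dual partner. A self-dual constituent of multiplicity $x$ in $T$ has in $V$ a multiplicity space of dimension at least $2x$, with a nondegenerate symmetric or skew form. This space has an isotropic subspace of dimension $x$. Constituents $L\not\cong L^*$ of multiplicities $x,y$ in $T$ have in $V$ mutually dual multiplicity spaces of dimension at least $x+y$. These contain mutually orthogonal subspaces of dimensions $x$ and $y$. This proves the observation.

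Let $\bG$ be diagonal. Apply Lemma \ref{L-mult} with $4k$ in place of $k$. After dualizing if necessary, we get a natural module $W'=V$ containing $U\oplus U$. Take $T=U$. Then $R'$ contains a natural module of each simple ideal of $\fg_n$, and also a trivial module if $\bG$ is not pure. These provide the $D_j$.

Let $\bG$ be non-diagonal. By Lemma \ref{L-key}, some natural $\fg_N$-module $V$ contains $T\oplus T$, where $T=(U\oplus\C)\otimes M$ and $M\ne0$. Map $\fsl(U)$ to $\fsl(T)$ through its action on $U$. This gives the homomorphism $\fk\to\fg_N$. As a $\fk$-module, $W'=V\otimes V^*$ contains $T\otimes M^*$, and hence $U\oplus\C$. Since $\fk\cong\fg_n\oplus\fsl(U)$ is semisimple, there is an invariant complement.
\end{proof}

\section{Flag varieties and their direct limits}\label{S-flags}

\subsection{Standard extensions}

Let $A$ be a finite or countable totally ordered set. A \emph{dimension vector} is a finitely supported map $v:A\to\Z_{\ge0}$. We write $|v|=\sum_av(a)$ and $v(\le a)=\sum_{b\le a}v(b)$. If $\dim U=|v|$, then $\Fl(v;U)$ is the variety of increasing families $F=(F_a)_{a\in A}$ of subspaces of $U$ with $\dim F_a=v(\le a)$.

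A decomposition $U'=U\oplus\bigoplus_aZ_a$ defines a (strict) \emph{standard extension}
\begin{equation}\label{ext}
\Fl(v;U)\hookrightarrow\Fl(v';U'),\qquad(F_a)\mapsto(F_a\oplus Z_{\le a}),
\end{equation}
where $Z_{\le a}=\bigoplus_{b\le a}Z_b$ and $v'(a)=v(a)+\dim Z_a$. We call its image a \emph{standard subvariety}.

For a nonempty subset $Y\subset\Fl(v';U')$, put
\[C_a=\bigcap_{F\in Y}F_a,\qquad M_a=\sum_{F\in Y}F_a,\qquad Q_a=M_a/C_a,\]
and let $\theta_{ab}:Q_a\to Q_b$, for $a\le b$, be the natural maps. The \emph{hull} $H(Y)$ is the set of flags $F$ with $C_a\subset F_a\subset M_a$ for all $a$. The spaces $Q_a$, the maps $\theta_{ab}$ and the hull do not change if we replace $Y$ by its image under a standard extension.

\begin{lemma}\label{L-standard}
A subset $Y\subset\Fl(v';U')$ with more than one point is a standard subvariety if and only if $Y=H(Y)$ and $\theta_{ab}$ is bijective whenever $Q_a,Q_b\neq0$. In that case $v$ is determined by $Y$, and $U$ is identified with each nonzero $Q_a$. If a reductive group acts linearly on $U'$ and preserves $Y$, then the decomposition in \eqref{ext} can be chosen invariant.
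\end{lemma}

\begin{proof}
For the image of \eqref{ext} we have $Q_a\cong U$ if $\min\supp v\le a<\max\supp v$, and $Q_a=0$ otherwise. The conditions follow.

Conversely, assume the conditions. Since the maps $\theta$ are compatible with composition, the $a$ with $Q_a\ne0$ form an interval $b\le a<c$, with $b,c\in\supp v'$. Let $U$ be a complement of $C_b$ in $M_b$. Then $M_a=U\oplus C_a$ on this interval. Choose complements $Z_a$ successively so that $C_a=Z_{\le a}$ for $a<c$ and $C_a=U\oplus Z_{\le a}$ for $a\ge c$. Then $H(Y)$ is the image of \eqref{ext}. In the equivariant situation all the complements can be chosen invariant.
\end{proof}

\subsection{Ind-varieties of generalized flags}

Let $|A|\ge2$, and let $m:A\to\Z_{>0}\cup\{\infty\}$ satisfy $\sum_am_a=\infty$. Consider a chain of standard extensions
\begin{equation}\label{tower}
\Fl(v_n;U_n)\hookrightarrow\Fl(v_{n+1};U_{n+1}),\qquad U_{n+1}=U_n\oplus\bigoplus_aZ_{n,a},
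\end{equation}
with $v_n(a)\to m_a$ for all $a$. Choose a basis of $U_1$ and bases of the $Z_{n,a}$. This identifies the direct limit with the ind-variety of generalized flags of \cite{DP} whose successive quotients are indexed by $A$ and have dimensions $m_a$. Up to isomorphism the limit depends only on $(A,m)$, and we denote it by $\bX(A,m)$. Passing to annihilators shows that reversing the order of $A$ gives an isomorphic ind-variety.

Direct products are understood as in \cite[Section 7.1]{FP}. For a finite or countable set $I$ and base points $x_i\in\bX_i=\bX(A_i,m)$, the product $\prod_{i\in I}\bX_i$ consists of the families that agree with $(x_i)$ for all but finitely many $i$. It is exhausted by finite products of flag varieties. The choice of base points is immaterial, since each factor is homogeneous.

\section{Actions on ind-varieties of generalized flags}\label{S-actions}

Fix a presentation $\bX=\bX(A,m)=\bigcup_NX_N$ as in \eqref{tower}, with $X_N=\Fl(w_N;E_N)$. The maps $F\mapsto F_a$ define a morphism $\pi_a$ from $\bX$ onto a direct limit $\mathbf{Gr}_a$ of grassmannians. A \emph{subgrassmannian} of $\mathbf{Gr}_a$ is the set of points lying between two fixed subspaces of some $E_N$.

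\subsection{Actions of connected groups}

The first lemma is a version of Blanchard's lemma.

\begin{lemma}\label{L-descent}
An action of a connected algebraic group $S$ on $\bX$ descends along every $\pi_a$. An action on a direct product of ind-varieties of generalized flags descends to every finite subproduct.
\end{lemma}

\begin{proof}
In both cases the projection $\pi$ is a direct limit of Zariski locally trivial fibrations of projective varieties with irreducible fibers. For such a fiber $\Phi$, the morphism $(g,y)\mapsto\pi(gy)$ on $S\times\Phi$ contracts $\{1\}\times\Phi$. By the rigidity lemma it contracts every $\{g\}\times\Phi$. So the action descends, and local sections show that the new action is algebraic.
\end{proof}

We use the following result from \cite[Section 3]{PT1}; see also \cite{PT2}. Let $\varphi$ be a closed embedding of grassmannians with $\varphi^*\mathcal O(1)\cong\mathcal O(1)$. Then the image of $\varphi$ is a subgrassmannian, or lies in a linearly embedded projective space of the target. Recall also that linearly embedded projective spaces of a grassmannian are subgrassmannians.

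\begin{lemma}\label{L-linear}
Let a simply connected semisimple group $S$ act on $\bX$, and let $Y\subset X_N$ be a nonempty $S$-stable subset. Then $H(Y)$ is $S$-stable, and the action on $H(Y)$ is induced by a linear action of $S$ on $E_N$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Gamma\subset\mathbf{Gr}_a$ be a subgrassmannian of positive dimension, and let $g\in S$. The embedding $g|_\Gamma$ is a deformation of the inclusion, so it pulls $\mathcal O(1)$ back to $\mathcal O(1)$. In particular, $g$ and $g^{-1}$ take lines to lines.

Suppose that $g\Gamma$ lies in a linearly embedded projective space. Any two points of $g\Gamma$ are joined by a line $\ell$. The line $g^{-1}\ell$ has two points in $\Gamma$, so it lies in $\Gamma$. Thus $\ell\subset g\Gamma$, and $g\Gamma$ is itself a linear space. In all cases, $g\Gamma$ is a subgrassmannian.

The smallest subgrassmannian containing $\pi_a(Y)$ is $\Gamma_a=\{F:C_a\subset F\subset M_a\}$. Hence $\Gamma_a$ is $S$-stable, and so is $H(Y)$. If $Q_a\ne0$, then $\Gamma_a$ is a grassmannian of proper nonzero subspaces of $Q_a$, and its connected automorphism group is $\PGL(Q_a)$. So the action on $\Gamma_a$ comes from an $S$-module structure on $Q_a$.

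\emph{Step 2.} We show that $\theta=\theta_{ab}$ is equivariant. We may assume that $\theta\ne0$. The incidence relation in $\mathbf{Gr}_a\times\mathbf{Gr}_b$ is the image of $\bX$, so it is $S$-stable. On $\Gamma_a\times\Gamma_b$ it is the nonempty relation $\theta\Phi\subset\Psi$, where $\Phi\subset Q_a$ and $\Psi\subset Q_b$ are proper subspaces of fixed positive dimensions $p$ and $q$. In particular, $q\ge p-\dim\ker\theta$. For $g\in S$, the map $\theta'=g^{-1}\theta g$ satisfies $\theta'\Phi\subset\Psi$ whenever $\theta\Phi\subset\Psi$.

Let $0\neq x\in Q_a$, and let $K\subset Q_b$ be a hyperplane containing $\theta x$. Choose $\Phi$ with $x\in\Phi\subset\theta^{-1}K$ which either contains $\ker\theta+\C x$ or is contained in it. Then
\[\dim\theta\Phi\le\max(1,p-\dim\ker\theta)\le q,\]
so we can choose $\Psi$ with $\theta\Phi\subset\Psi\subset K$. It follows that $\theta'x\in K$. As $K$ is arbitrary, $\theta'x\in\C\,\theta x$ for all $x$. Hence $\theta'$ is a multiple of $\theta$. The multiplier is a character of $S$, so $\theta'=\theta$.

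\emph{Step 3.} We define, successively for $a\in\supp w_N$, a module structure on $M_a$ for which $M_a\to Q_a$ is equivariant. Let $M_{a'}$ be the preceding space, taken to be zero at the first step. By Step 2, the map $M_{a'}\to Q_a$ is equivariant. Write $M_a=M_{a'}\oplus Z\oplus R$, where $Z$ is a complement of $M_{a'}\cap C_a$ in $C_a$, and $R$ maps isomorphically onto an invariant complement of the image of $M_{a'}$ in $Q_a$. Let $S$ act trivially on $Z$, and transport the action from $Q_a$ to $R$.

At the last step $M_a=E_N$. The resulting linear action induces the given one on every $\Gamma_a$, and therefore on $H(Y)$.
\end{proof}

\begin{proposition}\label{P-stable}
Let a simply connected semisimple group $S$ act on $\bX$. Every $X_n$ lies in an $S$-stable standard subvariety $\Fl(v;U)$ of some $X_{N'}$, on which $S$ acts through a linear action on $U$.
\end{proposition}

\begin{proof}
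We may assume that $X_n$ is not a point. Choose $N$ and $N'$ with
\[Y:=S\cdot X_n\subset X_N\subset Y':=S\cdot X_N\subset X_{N'}.\]
Give $E=E_{N'}$ the linear action provided by Lemma \ref{L-linear} for $Y'$. The subspaces $C_a,M_a$ of $E$ attached to $Y$, and the subspaces $C'_a,M'_a$ attached to $Y'$, are submodules. Let $J$ be the nonempty interval of those $a$ for which $\pi_a$ is not constant on $X_N$. Consider the endomorphisms $e$ of $E$ such that
\begin{equation}\label{affine}
(1-e)M_a\subset C_a\quad(a\in A),\qquad eC'_a=0\ \text{ and }\ eE\subset M'_a\quad(a\in J).
\end{equation}

Let $E=E_N\oplus\bigoplus_aZ_a$ be the decomposition defining $X_N\subset X_{N'}$. The projection onto $E_N$ satisfies \eqref{affine}. Indeed, $Z_{\le a}\subset C_a\subset M_a\subset E_N\oplus Z_{\le a}$ for all $a$, while $C'_a\subset Z_{\le a}$ and $E_N\subset M'_a$ for $a\in J$. Thus \eqref{affine} defines a nonempty $S$-stable affine subspace of $\mathrm{End}(E)$. By complete reducibility it contains an invariant element $q$.

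Let $e$ be the spectral projection of $q$ for the eigenvalue $1$. We can write $e=qf_1(q)$ and $1-e=(1-q)f_2(q)$ with polynomials $f_1,f_2$. Since $q$ preserves every $M_a$, the invariant idempotent $e$ also satisfies \eqref{affine}.

Put $U=eE$ and $B_a=(1-e)M_a$. For $F\in Y$ we have $(1-e)F_a\subset B_a\subset F_a$, so $F_a=eF_a\oplus B_a$. Hence $Y$ lies in a standard subvariety
\[Y^\sharp=\{(\Phi_a\oplus B_a)_a:\Phi\in\Fl(v;U)\},\]
which is stable under the linear action. It remains to check that $Y^\sharp\subset H(Y')$, where the two actions agree.

For $a\in J$, \eqref{affine} gives $C'_a\subset B_a$ and $U+B_a\subset M'_a$, as required. For $a\notin J$, the point $F_a=\pi_a(X_N)=\pi_a(Y)$ is fixed by $S$, so $C'_a=M'_a=F_a$. Pick $b\in J$. If $a<b$, then $F_a\subset C'_b$ and $eF_a=0$. If $a>b$, then $F_a\supset M'_b$ and $eF_a=U$. In both cases $\pi_a$ has the constant value $F_a$ on $Y^\sharp$.
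\end{proof}

\subsection{Actions of ind-groups}

\begin{theorem}\label{T-tower}
Let an increasing union of connected semisimple groups $G_n$ act on $\bX(A,m)$. Then $\bX(A,m)$ has a presentation \eqref{tower} in which $U_{n+1}=U_n\oplus\bigoplus_aZ_{n,a}$ is a decomposition of $\fg_n$-modules, and the module structure of $U_n$ induces the action of $G_n$ on $Y_n=\Fl(v_n;U_n)$. We may take $Y_1$ to contain any given $X_N$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P-stable} successively to the simply connected covers of the $G_n$. We get $G_n$-stable standard subvarieties $Y_n\supset Y_{n-1}\cup X_n$, each with more than one point. The criterion of Lemma \ref{L-standard} is unaffected by standard extensions. So $Y_n$ is standard in $Y_{n+1}$, and it is defined by a $\fg_n$-invariant decomposition of $U_{n+1}$. The first summand of this decomposition is identified with $U_n$, compatibly with the flag varieties. The two module structures on it agree, since they induce the same action on $Y_n$ and $\fg_n$ is semisimple. Finally $w_n\le v_n\le m$, so $v_n\to m$.
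\end{proof}

We always take $Y_1$ with more than one point, so that $\supp v_n$ has at least two elements.

\section{Ind-varieties of generalized flags as homogeneous spaces}\label{S-main}

In this section $\bG$ is as in Section \ref{S-groups}.

\subsection{Consequences of transitivity}

\begin{lemma}\label{L-tangent}
Let $\bG$ act transitively on an ind-variety. Let $Y$ be an irreducible $G_n$-stable closed subvariety, and let $y\in Y$ be fixed by a maximal torus $T\subset G_n$. Then the $T$-module $T_yY$ embeds in $\fg_N$ for some $N$.
\end{lemma}

\begin{proof}
The variety $Y$ is the union of the countably many locally closed subsets $Y\cap G_Ny$, $N\geq n$. Since $\C$ is uncountable, one of them is dense in $Y$, and hence is an open neighborhood of $y$. Then $T_yY$ lies in $T_y(G_Ny)$, which is a quotient of $\fg_N$.
\end{proof}

We apply this to the varieties $Y_n$ of Theorem \ref{T-tower}. Distribute a weight basis of $U_n$ among the blocks, with $v_n(a)$ vectors in the block $a$. This defines a $T$-fixed flag. Each pair of basis vectors, of weights $\alpha$ and $\beta$, with the first in an earlier block than the second, contributes the tangent weight $\beta-\alpha$. Any two basis vectors can be placed in this way.

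\begin{lemma}\label{L-natural}
Let $\bG$ be diagonal and act transitively on $\bX(A,m)$, and let $n\ge2$. Then every constituent of $U_n$ is natural or trivial. If $\bG$ is pure, every constituent is natural, and
\begin{equation}\label{rest}
|v_n|\in\Sigma_n,\qquad m_a-v_n(a)\in\Sigma_n\cup\{\infty\}\quad(a\in A).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L-mu}, any other constituent would give eigenvalues $\pm\mu$ of $h$ on $U_n$ with $\mu>\mu_0$. Then $2\mu$ would be an eigenvalue of $h$ on some $\fg_N$, by Lemma \ref{L-tangent}. But $\fg_N$ embeds in a sum of modules $V\otimes V^*$ with $V$ natural, so these eigenvalues are at most $2\mu_0$.

Let $\bG$ be pure, and suppose that $0\ne y\in U_n$ is $\fg_n$-invariant. For $N\ge n$, natural $\fg_N$-modules have no $\fg_n$-invariants, so $y$ is $\fg_N$-invariant in $U_N$. For $b=\min\supp v_n$, the condition $y\in F_b$ then defines a nonempty proper $\bG$-stable subset of $\bX(A,m)$. This is a contradiction. Consequently $U_n$ and all $Z_{N,a}$ with $N\ge n$ are sums of natural $\fg_n$-modules, which gives \eqref{rest}.
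\end{proof}

\subsection{The classification}

\begin{theorem}\label{T-main}
Let $\bG$ be a union of connected reductive groups with simple infinite-dimensional Lie algebra $\fg$. Let $\bX=\prod_{i\in I}\bX(A_i,m)$, where $I\neq\emptyset$ is finite or countable, and put $A=\bigsqcup_iA_i$. Then $\bG$ admits a transitive action on $\bX$ if and only if the relevant condition below holds.

{\rm (a)} If $\bG$ is pure with supernatural number $\sn$, the condition is the conjunction of:
\begin{itemize}
\item[(H1)] for every finite divisor $s$ of $\sn$ and every integer $c$, all but finitely many $a\in A$ with $m_a<\infty$ satisfy $s\mid m_a$ and $m_a>c$;
\item[(H2)] $\sum_{a\in A_i}m_a=0$ in $\Z_\sn$ for every $i$ such that $m$ is finite on $A_i$.
\end{itemize}

{\rm (b)} If $\bG$ is neither pure nor finitary, the condition is $\sup_{a\in A_i}m_a=\infty$ for every $i$.

{\rm (c)} If $\bG$ is finitary, the condition is that $|I|=1$ and either $\fg\cong\fsl(\infty)$, or $\fg\cong\mathfrak{sp}(\infty)$ and $\bX$ is the projective ind-space, that is, $|A|=2$ and some $m_a$ equals $1$.

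When the condition holds, $\bX\cong\bG/\bP$ for a subgroup $\bP$ which meets each term of some exhaustion of $\bG$ by connected semisimple groups in a parabolic subgroup.
\end{theorem}

The series in (H2) converges by (H1). Note also that (H1) is equivalent to the following condition: for every $n$,
\begin{equation}\label{almost}
m_a\in\Sigma_n\cup\{\infty\}\quad\text{for all but finitely many }a\in A.
\end{equation}

\begin{proof}[Proof of necessity]
By Lemma \ref{L-descent}, $\bG$ acts transitively on each factor and on each product of two factors. We apply Theorem \ref{T-tower} to each factor.

(a) For each single factor, \eqref{rest} gives \eqref{almost}. If $m$ is finite on that factor, it also gives $\sum_am_a\equiv|v_n|\equiv0\pmod{s_n}$, which is (H2). The $G_n$-orbit of the base point lies in a finite subproduct, so $G_n$ fixes $x_i$ for all but finitely many $i$. For these $i$ and all large $N$, the point $x_i$ is a flag of $\fg_n$-submodules of $U_N$. Hence all finite $m_a$ with $a\in A_i$ lie in $\Sigma_n$. This proves \eqref{almost} for the whole product.

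(b) Suppose that $m$ is bounded on some factor. Choose $n$ so that every nontrivial $\fg_n$-module has dimension greater than this bound. For all $N\ge n$, the $\fg_n$-module $U_N$ is then the sum of $U_n$ and a trivial module. So $\mu(U_N)$ and the number of nontrivial $\fg_n$-constituents of $U_N$ are independent of $N$. On the other hand, $U_N$ is nontrivial for large $N$, by transitivity. This contradicts Lemma \ref{L-mu} if $\bG$ is not diagonal. It contradicts Lemmas \ref{L-natural} and \ref{L-mult} if $\bG$ is diagonal.

(c) As a $\fg_n$-module, $\fg_N$ is the sum of $\fg_n$ and of natural and trivial modules. In the usual notation, the weights $\varepsilon_1\pm\varepsilon_2$ therefore have multiplicity at most one in $\fg_N$, and $2\varepsilon_1$ does not occur in the orthogonal case. For large $n$, the module $U_n$ of each factor contains a natural module, by Lemma \ref{L-natural}. In each of the following three cases we contradict Lemma \ref{L-tangent}.

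If $|I|\ge2$, the product of two varieties $Y_n$ has a fixed point at which the tangent weight $\varepsilon_1-\varepsilon_2$ occurs twice. If $\fg\cong\mathfrak{so}(\infty)$, placing $-\varepsilon_1$ before $\varepsilon_1$ gives the tangent weight $2\varepsilon_1$. Finally, let $\fg\cong\mathfrak{sp}(\infty)$ and suppose that the factor is not the projective ind-space. For large $n$ we can choose four places in the blocks of $v_n$, at most two of them in the same block. So we can put $-\varepsilon_2$ before $\varepsilon_1$ and $-\varepsilon_1$ before $\varepsilon_2$. Then $\varepsilon_1+\varepsilon_2$ occurs twice.
\end{proof}

\begin{proof}[Proof of sufficiency]
In case (c), take for $U_n$ the natural modules, nested in one another, and take trivial modules $Z_{n,a}$. Then $G_n$ is transitive on $\Fl(v_n;U_n)$.

In cases (a) and (b) we have \eqref{almost} and $\sup_{A_i}m=\infty$. If $m$ is finite on $A_i$, we also have $\sum_{A_i}m_a\equiv0\pmod{s_n}$ for all $n$.

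A \emph{stage} consists of an index $n$, a basic $\fg_n$-module $W$, integers $k_i\ge0$ almost all equal to zero, and a finitely supported $v:A\to\Z_{\ge0}$, such that
\[\sum_{a\in A_i}v(a)=k_i\dim W\quad(i\in I),\qquad m_a-v(a)\in\Sigma_n\cup\{\infty\}\quad(a\in A).\]
It defines modules $U^i=W^{\oplus k_i}$ and a $G_n$-variety $Y=\prod_i\Fl(v|_{A_i};U^i)$. We start with $n=0$, $\fg_0=0$, $\Sigma_0=\Z_{\ge0}$ and all $k_i=0$. For these data the conclusion of Proposition \ref{P-step} is obvious.

Given a stage, apply Proposition \ref{P-step} to $U=\bigoplus_iU^i$, obtaining $N$ and $W'$. Let $K\subset G_N$ be the connected semisimple subgroup whose Lie algebra is the image of $\fg_n\ltimes\bigoplus_i\fsl(U^i)$. Choose a finite set $B\subset A$ containing $\supp v$ and all $a$ with $m_a\notin\Sigma_N\cup\{\infty\}$.

If $A_i\cap B=\emptyset$, put $k'_i=0$. Otherwise take $k'_i$ large, so that $(W')^{\oplus k'_i}$ contains as many copies of the $D_j$ as we need. We obtain a decomposition
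\[(W')^{\oplus k'_i}=U^i\oplus\bigoplus_{a\in A_i\cap B}Z_a\oplus R^i,\]
invariant under the Lie algebra of $K$, in which $\dim Z_a=m_a-v(a)$ if $m_a<\infty$, and $\dim Z_a>0$ if $m_a=\infty$.

It remains to place $R^i$. If $A_i$ has an infinite block, add $R^i$ to that block. Otherwise
\[\dim R^i=k'_i\dim W'-\sum_{a\in A_i\cap B}m_a\equiv0\pmod{s_N}.\]
Since $m$ is unbounded on $A_i$, and $\Sigma_N$ contains all large multiples of $s_N$, there is $b\in A_i\setminus B$ with $m_b-\dim R^i\in\Sigma_N$. Put $Z_b=R^i$. The remaining $Z_a$ are zero.

With $v'(a)=v(a)+\dim Z_a$ we have a new stage, and a product of standard extensions $Y\hookrightarrow Y'$. It is $G_n$-equivariant. The group $K$, which satisfies $G_n\subset K\subset G_N$, preserves $Y$ and acts transitively on it.

Iterate, with increasing sets $B$ that exhaust $A$. Then $v\to m$, so the direct limit of the varieties $Y$ is $\bX$. The groups $K$ exhaust $\bG$. If $\bP$ is the stabilizer of the initial point, then $K/(K\cap\bP)=Y$ is projective at every stage. Hence $\bX\cong\bG/\bP$, with $\bP$ as claimed.
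\end{proof}

\begin{corollary}\label{C-GL}
For an infinite supernatural number $\sn$, the ind-group $\GL(\sn)$ admits a transitive action on $\prod_{i\in I}\bX(A_i,m)$ if and only if {\rm (H1)} and {\rm (H2)} hold.
\end{corollary}

\begin{proof}
In any action, the center $\C^*$ has a fixed point in the closure of each of its orbits. In a transitive action it therefore acts trivially. Apply Theorem \ref{T-main}(a) to $\PGL(\sn)$.
\end{proof}

\begin{example}
Let $\dim V_1\ge10$ and $V_{n+1}=S^2V_n$. The ind-group $\varinjlim\PGL(V_n)$ is not diagonal. It acts transitively on every $\bX(A,m)$ with $A$ finite, and on every countable direct product of these. It does not act transitively on any ind-variety of maximal generalized flags.\hfill$\blacksquare$
\end{example}

\section{The case of parabolic subgroups of $\GL(\sn)$}\label{S-par}

Let $\sn$ be infinite. An \emph{exhaustion} of $\sn$ is a sequence of finite divisors $s_1\mid s_2\mid\cdots$ with least common multiple $\sn$. Following \cite[Section 2.3]{FP}, we call $\bP\subset\GL(\sn)$ \emph{parabolic} if $\bP\cap\GL(s_n)$ is parabolic in $\GL(s_n)$ for all terms of some exhaustion of $\sn$. This is stronger than the property in the last sentence of Theorem \ref{T-main}.

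\subsection{The criterion}

For a pair $(A,m)$, put
\[A_-=\Big\{a:\sum_{b\le a}m_b<\infty\Big\},\qquad A_+=\Big\{a:\sum_{b\ge a}m_b<\infty\Big\},\]
\[\rho(s)=\sum_{a:\,m_a<\infty}(m_a\bmod s),\]
where residues are taken in $\{0,\ldots,s-1\}$. Under (H1), $\rho(s)$ is finite for $s\mid\sn$.

\begin{theorem}\label{T-par}
There is a parabolic subgroup $\bP\subset\GL(\sn)$ with $\bX(A,m)\cong\GL(\sn)/\bP$ if and only if {\rm (H1)}, {\rm (H2)} and the following three conditions hold.
\begin{itemize}
\item[(P1)] If $A_-$ and $A_+$ are both nonempty, then $\sn$ has an exhaustion such that $s_n-\rho(s_n)\to+\infty$ if some $m_a$ is infinite, and $\rho(s_n)=s_n$ for all $n$ otherwise.
\item[(P2)] If $A_-$ is infinite and $\sum_{a\notin A_-}m_a=\infty$, then $\sup_{a\in A_-}\big(m_a-\sum_{b<a}m_b\big)=\infty$.
\item[(P3)] Condition {\rm (P2)} holds for the reversed order on $A$.
\end{itemize}
\end{theorem}

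\subsection{Necessity}

Let $\bX(A,m)=\GL(\sn)/\bP$, with base point $x$ and exhaustion $(s_n)$, where $s_1\ge10$. The projective orbits $O_n=\SL(s_n)x$ exhaust $\bX(A,m)$. Conditions (H1) and (H2) hold by Corollary \ref{C-GL}. Apply Theorem \ref{T-tower} to $G_n=\SL(s_n)$, with $x\in Y_1$. By \eqref{rest}, for $N\geq2$ we have
\begin{equation}\label{cong}
m_a-v_N(a)\in s_N\Z_{\ge0}\cup\{\infty\}.
\end{equation}

The module $U_N$ cannot contain both the defining module and its dual. Indeed, Lemma \ref{L-tangent} would then make $\varepsilon_1+\varepsilon_2$ a weight of $\fsl(\sn)$, whose nonzero weights are roots. So $U_N=W\otimes\C^k$, where $\dim W=s_N$ and $G_N=\SL(W)$.

\begin{lemma}\label{L-par}
Suppose that $A$ has a least element $b$. Let $n$ be such that $v_n(b)=m_b<\infty$, and put $c=\max\supp v_n$. For every large $N$ there is a dimension vector $w\ge v_n$, with $u:=|w|\le s_N$, such that for each $a<c$ the number $v_N(\le a)-w(\le a)$ is a possibly empty sum of integers from $[u,s_N]$. If moreover $c=\max A$ and $v_n(c)=m_c$, then $u=s_N$.
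\end{lemma}

\begin{proof}
Take $N$ with $Y_n\subset O_N$; note that $O_N\subset Y_N$. For $y\in O_N$, the stabilizer of $y$ in $\SL(W)$ is parabolic. So the subspaces of $W$ that it preserves form a chain $\mathcal W(y)$.

Let $e_1,\ldots,e_{s_N}$ be a basis of $W$. A subspace of $W\otimes\C^k$ stable under the upper triangular group has the form $\bigoplus_je_j\otimes K_j$ with $K_1\supset K_2\supset\cdots$. Choose a basis of $\C^k$ adapted to this chain, and translate by $\SL(W)$. For each $a$ we obtain a basis $(f_i)$ of $\C^k$, depending on $a$, such that
\[F_a(y)=\bigoplus_iT_{a,i}(y)\otimes f_i\qquad(y\in O_N).\]
Here $T_{a,i}(y)\in\mathcal W(y)$, and its dimension does not depend on $y$.

From now on $y$ varies in $Y_n$. For $a<c$ we have $F_a(y)=\Phi_a(y)\oplus C_a$, where $\Phi(y)$ runs through $\Fl(v_n;U_n)$, and $C_b=0$. The displayed decomposition induces a decomposition of $Q_a$, and every point of the grassmannian $\pi_a(Y_n)$ of $Q_a$ is compatible with it. This forces all summands of $Q_a$ but one to vanish. Thus exactly one of the $T_{a,i}$ is nonconstant on $Y_n$.

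For $a=b$ the constant summands are zero, because $C_b=0$. Hence $U_n=\sum_yF_b(y)$ lies in $W\otimes f$ for some $f\in\C^k$. We identify $W\otimes f$ with $W$. For $a<c$, put
\[H_a(y)=F_a(y)\cap W=\Phi_a(y)\oplus C''_a,\qquad C''_a=C_a\cap W,\]
and put $H=U_n\oplus\bigcup_{a<c}C''_a$. Define $w$ by $w(\le a)=\dim H_a(y)$ for $a<c$, and $w(\le a)=\dim H$ for $a\ge c$. Then $w\ge v_n$ and $u=\dim H\le s_N$.

The space $H_a(y)$ is the smallest of those $T_{a,i}(y)$ for which $f_i$ occurs in $f$. Since it is nonconstant, it is the nonconstant summand. Let $T$ be any other nonzero summand, so that $T$ is constant. For $a'<c$, both $T$ and $H_{a'}(y)$ belong to $\mathcal W(y)$, and the direction of their inclusion does not depend on $y$. So either $T\subset C''_{a'}$ or $T\supset U_n\oplus C''_{a'}$. The first alternative is impossible for $a'=b$. Hence $T\supset U_n$, and then the first alternative is impossible for every $a'$. Therefore $T\supset H$, and $u\le\dim T\le s_N$. This proves the first assertion.

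If $c=\max A$ and $v_n(c)=m_c$, then $U_N=U_n\oplus\bigcup_{a<c}C_a$. Intersecting with $W$ gives $H=W$.
\end{proof}

\begin{proof}[Proof of {\rm (P1)--(P3)}]
If $A_-$ and $A_+$ are nonempty, then $A$ has a first and a last block, both finite. For large $n$ and all sufficiently large $N$, Lemma \ref{L-par} gives $w\ge v_n$ with $|w|=s_N$ and $w\equiv v_N\pmod{s_N}$. Since $\supp w$ has at least two elements, $w(a)<s_N$ for all $a$. By \eqref{cong}, $w(a)=m_a\bmod s_N$ whenever $m_a<\infty$. Thus
\[s_N-\rho(s_N)=\sum_{a:\,m_a=\infty}w(a)\ge\sum_{a:\,m_a=\infty}v_n(a).\]
As $n$ is arbitrary, (P1) follows.

Under the hypothesis of (P2), write $A_-=\{a_1<a_2<\cdots\}$ and $d_i=\sum_{a\le a_i}m_a$. The number $t=\sum_{a\notin A_-}v_n(a)$ tends to infinity with $n$. Take $n$ large, so that $t>0$ and $c\notin A_-$, and put $j_i=w(\le a_i)$. By Lemma \ref{L-par} and \eqref{cong}, each $d_i-j_i$ is either zero or at least $u$. Moreover $j_i\le u-t$ and $d_1=j_1$. Since $d_i\to\infty$, there is $i$ with $d_i=j_i$ and $d_{i+1}\ge j_{i+1}+u$. Then
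\[m_{a_{i+1}}-d_i=d_{i+1}-2d_i\ge u-j_i\ge t.\]
This proves (P2). Reversing the order gives (P3).
\end{proof}

\subsection{Sufficiency}

\begin{proof}[End of the proof of Theorem \ref{T-par}]
Suppose first that $A_-$ and $A_+$ are nonempty. Pass to a subsequence in (P1) so that $t_n=s_n-\rho(s_n)$ is identically zero, or is positive and strictly increasing. Note that $s_n$ divides $t_{n+1}-t_n$. For finite blocks put $v_n(a)=m_a\bmod s_n$. If there are infinite blocks, distribute the numbers $t_1,\,t_2-t_1,\,t_3-t_2,\ldots$ among them, one at each step, using each infinite block infinitely often.

Then $|v_n|=s_n$, $v_n\to m$, and $v_{n+1}-v_n$ takes values in $s_n\Z_{\ge0}$. Decomposing $\C^{s_{n+1}}$ into copies of $\C^{s_n}$ gives equivariant standard extensions $\Fl(v_n;\C^{s_n})\hookrightarrow\Fl(v_{n+1};\C^{s_{n+1}})$. This settles the first case.

Otherwise we may assume by symmetry that $A_+=\emptyset$. So either $A$ has no last block, or its last block is infinite. A \emph{stage} is now a finite divisor $s$ of $\sn$ together with a nonzero dimension vector $v\le m$, such that $s$ divides $u=|v|$ and all finite \emph{remainders} $r(a)=m_a-v(a)$. It defines the $\GL(s)$-variety $Y=\Fl(v;U)$, where $U=(\C^s)^{\oplus u/s}$. We start with $s=1$, any such $v$, and any point $x\in Y$. At each stage, we may enlarge $v$ by multiples of $s$, which amounts to an equivariant standard extension. We use this freedom to ensure that $v\to m$.

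Call $a$ \emph{small} if $0<r(a)<u$. By (H1) there are finitely many small elements. After a further enlargement, one of the following holds:
\begin{itemize}
\item[$(\alpha)$] every small element is greater than all elements of $\supp v$;
\item[$(\beta)$] some $a^*$ with $r(a^*)\ge u$ is less than all small elements.
\end{itemize}
Indeed, if $A_-=A$, fill all blocks up to $\max\supp v$; this gives $(\alpha)$. If $A_-$ is finite, fill all its blocks. The least small element, if there is one, is then preceded by a block with nonzero remainder, which gives $(\beta)$. In the remaining case (P2) applies. Choose $a^*\in A_-$ beyond $A_-\cap\supp v$ with
\[m_{a^*}\ge\sum_{a<a^*}m_a+\sum_{a\notin A_-}v(a),\]
and fill all blocks before $a^*$. Then $r(a^*)\ge u$, and $(\beta)$ holds.

We now form finitely many nondecreasing words in the alphabet $A$. The first word begins with each letter $a$ repeated $v(a)$ times. All further letters are taken out of the remainders, in runs whose lengths are multiples of $s$.

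(1) In case $(\alpha)$, append each small letter $a$ to the first word $r(a)$ times. In case $(\beta)$, begin a second word with $a^*$ repeated $r(a^*)$ times, or $u$ times if $r(a^*)=\infty$, and append the small letters to this word instead. Every remainder is now zero or at least $u$. Choose a finite divisor $s'$ of $\sn$ which is a multiple of $s$ and exceeds both $2u$ and the lengths of these words.

(2) Every multiple of $s$ which is at least $u$ is a sum of multiples of $s$ from $[u,2u)$. By adding constant words with lengths in this range, use up each of the finitely many finite remainders not divisible by $s'$. If all blocks are finite, the total length of the words is now divisible by $s'$, by (H2). Otherwise, achieve this by adding such constant words in a letter $a$ with $m_a=\infty$.

(3) Extend all words to length $s'$ by repeating a single letter $z$. The number of letters required is a multiple of $s'$. Take $z=\max A$ if this exists. If not, (H1) provides a $z$ beyond all letters used so far for which $m_z$ is at least this number.

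Let $v'(a)$ be the total number of occurrences of $a$. Then $(s',v')$ is a stage. Decompose $\C^{s'}=U\oplus\C^s\oplus\dots\oplus\C^s$ as a $\GL(s)$-module. Choose an ordered basis subordinate to this decomposition, whose first $u$ vectors are adapted to the flag $x$. Let $U'$ be a sum of copies of $\C^{s'}$, one for each word, and label the $j$-th basis vector of each copy by the $j$-th letter of its word.

Every word except the first begins with $u$ equal letters. So, apart from $U$ in the first copy, each summand carries a single label. Let $Z_a$ be the sum of these summands labelled $a$. We obtain a $\GL(s)$-equivariant standard extension $Y\hookrightarrow Y'=\Fl(v';U')$.

The $a$-th member of the image of $x$ is spanned by the basis vectors with label at most $a$. As the words are nondecreasing, this flag is fixed by the upper triangular subgroup of $\GL(s')$. Hence $O'=\GL(s')x$ is projective. The subgroup $\GL(U)\subset\GL(s')$ preserves $U$ and all $Z_a$, so $Y\subset O'\subset Y'$.

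Iterate, choosing the numbers $s'$ so that they exhaust $\sn$. The stabilizer $\bP$ of $x$ is parabolic, and $\GL(\sn)/\bP=\varinjlim O'=\varinjlim Y=\bX(A,m)$.
\end{proof}

\subsection{Comparison with $\sn$-admissibility}

In \cite[Definition 6.2]{FP}, a pair $(A,m)$ with infinitely many finite blocks is $\sn$-admissible when these blocks can be numbered $k_1,k_2,\ldots$ so that, for some exhaustion of $\sn$, we have $m_{k_n}/s_n\in\{1,\ldots,s_{n+1}/s_n-1\}$ for all $n$. (The additional divisibility condition stated there follows from this one.)

\begin{example}\label{E-counter}
(a) Let $\sn=2^\infty$, $A=\Z_{>0}$ and $m_a=2^a$. This pair is $\sn$-admissible, with $k_n=n$ and $s_n=2^n$. But $\sum_am_a=-2$ in the $2$-adic integers. So $\GL(2^\infty)$ has no transitive action on $\bX(A,m)$.

(b) Let $\sn=3^\infty$, $A=\Z_{>0}$ and $m=(1,1,1,3,3,9,9,27,27,\ldots)$. The partial sums tend to $0$ in the $3$-adic integers, and (P1)--(P3) are void. So $\bX(A,m)\cong\GL(3^\infty)/\bP$ with $\bP$ parabolic. The pair is not $\sn$-admissible, because admissibility forces the finite $m_a$ to be pairwise distinct.

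(c) Add one infinite block to the pair in (a). By Corollary \ref{C-GL}, the resulting ind-variety is $\GL(2^\infty)$-homogeneous wherever this block is placed. If it comes first, the stabilizer can be chosen parabolic. If it comes last, it cannot, because $m_a-\sum_{b<a}m_b=2$ for all $a\in A_-$. So no condition on the multiset of block dimensions alone characterizes the quotients $\GL(\sn)/\bP$.\hfill$\blacksquare$
\end{example}

\section*{Outlook}

We have not treated ind-varieties of isotropic generalized flags, nor extended Theorem \ref{T-par} to direct products. Theorem \ref{T-tower} does not use simplicity, so it is a starting point for the same problem for arbitrary locally semisimple ind-groups. It would also be interesting to classify, up to conjugacy, the transitive actions whose existence is established in Theorem \ref{T-main}.

\end{document}
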